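\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eproof}{\hfill$\Box$\par\medskip}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\title{A short proof of the vector-valued Marcinkiewicz--Zygmund
inequalities at Jacobi nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
K\"onig and Nielsen determined the Banach spaces $X$ and the exponents
$p$ for which the Jacobi-weighted $L_p$-norm of an $X$-valued polynomial
is equivalent to its discrete norm at the Gaussian nodes. We give a short
proof of their theorem for all parameters. Each direction of the
characterization comes from one exact identity, so that no error terms
have to be estimated. The necessity of the UMD-property and of both
bounds on $p$ is read off from a single limit.
\end{abstract}

\section{Introduction and result}

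Let $X\ne\{0\}$ be a Banach space with dual $X^*$, let
$1\le p\le\infty$ and $1/p+1/p'=1$. We call $X$ a {\em UMD-space} if the
Hilbert transform
\[
Hf(x):=\mbox{p.v.}\int_{\mathbb R}\frac{f(t)}{x-t}\,dt
\]
is bounded on $L_r(\mathbb R;X)$ for one, or equivalently for every,
$1<r<\infty$; see \cite[ch.~5]{hnvw}.

Fix $\alpha,\beta>-1$. On $I=(-1,1)$ put $w(t):=(1-t)^\alpha(1+t)^\beta$
and $\varphi(t):=\sqrt{1-t^2}$, and let $p_k^{(\alpha,\beta)}$ be the
orthonormal polynomials for $w$. For $n\in\mathbb N$ we abbreviate
$N:=n+1$ and $P:=p_N^{(\alpha,\beta)}$. The zeros of $P$ are
$t_j=\cos\theta_j$, $1\le j\le N$, where
$0=:\theta_0<\theta_1<\dots<\theta_N<\theta_{N+1}:=\pi$. The Gaussian
weights $\lambda_j>0$ satisfy $\sum_j\lambda_jr(t_j)=\int_Irw\,dt$ for
polynomials $r$ of degree $<2N$. We write $\Pi_n(X)$ for the $X$-valued
polynomials of degree $\le n$, and
\[
\|f\|_p:=\Big(\int_I\|f(t)\|^p\,dt\Big)^{1/p},\qquad
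[f]_p:=\Big(\sum_{j=1}^N\lambda_j\|f(t_j)\|^p\Big)^{1/p}.
\]
For $p=\infty$ these are suprema, and $w^{1/p}=1$.

We use the following classical facts on Jacobi polynomials. Here
$\sigma_N:=2N+\alpha+\beta+1$, and $c,d>0$ depend only on $\alpha,\beta$.
\begin{gather}
\lambda_j\,\varphi(t_j)^2P'(t_j)^2=\sigma_N,\qquad
P'=\sqrt{N(N+\alpha+\beta+1)}\;p_{N-1}^{(\alpha+1,\beta+1)},
\label{id}\\
|P(t)|\le c\,(1-t+N^{-2})^{-\alpha/2-1/4}(1+t+N^{-2})^{-\beta/2-1/4}
\quad(t\in I),\label{bound}\\
\lambda_j\le\frac cN\,(w\varphi)(t_j)\quad(1\le j\le N),\qquad
\theta_{j+1}-\theta_j\ge\frac dN\quad(0\le j\le N),\label{nodes}\\
(P\sqrt{w\varphi})(\cos\theta)=\sqrt{2/\pi}\,
\cos\big(\sigma_N\theta/2-(2\alpha+1)\pi/4\big)+o(1).\label{darboux}
\end{gather}
Formula (\ref{darboux}) holds locally uniformly in $(0,\pi)$ as
$N\to\infty$. See Szeg\H o \cite[4.3, 4.21, 7.32, 8.21, 15.3]{sz} and,
for (\ref{nodes}), Nevai \cite[Theorems 6.3.28 and 9.22]{n1}.

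The result to be proved is Theorem 1 of K\"onig and Nielsen \cite{kn}.
They state (a) for degree $2n$; degree $2n+2$ is more convenient here.

\begin{theorem}
\begin{itemize}
\item[(a)] There is $c=c(\alpha,\beta)$ such that for all $X$, all
$1\le p\le\infty$, $n\in\mathbb N$ and $q\in\Pi_{2n+2}(X)$
\begin{equation}\label{forward}
[q]_p\le c\,\|w^{1/p}q\|_p.
\end{equation}
\item[(b)] Put
\[
\mu:=\max\Big(1,\frac{4(\alpha+1)}{2\alpha+5},
\frac{4(\beta+1)}{2\beta+5}\Big),\quad
m:=\max\Big(1,\frac{4(\alpha+1)}{2\alpha+3},
\frac{4(\beta+1)}{2\beta+3}\Big)
\]
and $M:=m'$. For $1\le p\le\infty$ these two conditions are equivalent:
\begin{itemize}
\item[(i)] There is $c_p$ such that for all $n\in\mathbb N$ and
$q\in\Pi_n(X)$
\begin{equation}\label{converse}
\|w^{1/p}q\|_p\le c_p\,[q]_p.
\end{equation}
\item[(ii)] $X$ is a UMD-space and $\mu<p<M$.
\end{itemize}
\end{itemize}
\end{theorem}

In \cite{kn}, (\ref{converse}) is obtained by approximating $1/(t-t_j)$
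by Hilbert transforms of step functions and bounding the resulting error
matrix. The UMD-property is recovered by a chain of matrix comparisons
based on asymptotics of the zeros, and the two bounds on $p$ by two
further computations. Part (a) is referred to Nevai's argument and a
weighted Bernstein inequality.

For scalars and $m<p<M$, Askey \cite{as} had derived (\ref{converse})
from (\ref{forward}) by duality, using the mean convergence of Jacobi
series. Later scalar results allow general pairs of weights and include
the full range of $p$; see Xu \cite{xu}, Mastroianni and Russo \cite{mr},
and V\'ertesi and Xu \cite{vx}. The proofs of this kind known to us use
two-weight estimates for partial sums or auxiliary polynomials comparable
to a weight. They also use Remez-type inequalities and versions of
(\ref{forward}) for other weights.

None of these additional tools is needed below. We keep Askey's duality,
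but apply it to the explicit kernel (\ref{kernel}), in which a factor
$\tau$ of degree at most two removes the restriction $p>m$. For the
necessity, the orthogonality relation (\ref{pairing}) turns
(\ref{converse}) directly into a weighted inequality for $H$, and this
inequality contains all of (ii). We have not seen these two steps
elsewhere.

Several ideas are borrowed. For $\tau=1$ the kernel consists, up to a
constant, of the two singular terms in Pollard's decomposition \cite{po}.
We know the device of replacing a Hilbert transform at the nodes by a
polynomial difference quotient from the work of Nevai and of Mastroianni
and his coauthors, cf.\ \cite{n2,mr}. The limiting behaviour of $P^2w$ is
a familiar source of scalar necessary conditions, cf.\ \cite{n1,mnt}. The
proof of (a) is the subharmonicity argument of Plancherel and P\'olya
\cite{pp}, with the weight included in the subharmonic function.

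\section{The interpolation inequalities}

Let $u>0$ be continuous on $I$, and let $f$ and $g$ range over
$C_c^1(I;X)$ and $C_c^1(I;X^*)$. We consider the inequality
\begin{equation}\label{H}
\Big|\int_I\la Hf,g\ra\,dt\Big|\le C\,\|uf\|_p\,\|u^{-1}g\|_{p'}.
\end{equation}
Such test functions are norming for the weighted norms of continuous
functions, and $\int\la Hf,g\ra=-\int\la f,Hg\ra$. Hence (\ref{H}) is
equivalent to each of
\begin{equation}\label{H2}
\|uHf\|_p\le C\|uf\|_p,\qquad\quad
\|u^{-1}Hg\|_{p'}\le C\|u^{-1}g\|_{p'}.
\end{equation}
If $u(t)=u_1(1-t)\,u_2(1+t)$ with positive $u_1,u_2\in C^1(0,2)$, we call
the values of $y\,u_i'(y)/u_i(y)$ the {\em exponents} of $u$. A factor
$y^a(y+\varepsilon)^b$ with $\varepsilon\ge0$ has its exponents between
$a$ and $a+b$. Put $J:=(-1/p,1/p')$.

The next lemma is of a well-known type, and we include a proof. The
comparison with the unweighted transform is standard, cf.\ \cite{po,kn},
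and so is the change of variable, cf.\ \cite{kp}.

\begin{lemma}
Let $X$ be a UMD-space, $1<p<\infty$ and $E\subset J$ compact. Then
(\ref{H}) holds, with one constant $C$, for all $u$ with exponents in $E$.
\end{lemma}

\noindent{\bf Proof:} The interval $J$ has length $1$ and midpoint
$a_0=1/2-1/p$. Choose $0<\kappa<1$ with $|a-a_0|\le\kappa/2$ for all
$a\in E\cup\{0\}$. Let $t=\tanh s$, $h_0(s):=(\cosh s)^{1-2/p}$ and
$h(s):=u(t)h_0(s)$. If $a,b$ are the exponents of $u_1$ at $1-t$ and of
$u_2$ at $1+t$, then
\[
|(\log h)'(s)|=|(a_0-a)(1+t)+(b-a_0)(1-t)|\le\kappa.
\]
The case $a=b=0$ gives the same bound for $h_0$. The map
$F\mapsto(\cosh s)^{-2/p}F(\tanh s)$ is an isometry of $L_p(I;X)$ onto
$L_p(\mathbb R;X)$. Since
$\tanh s-\tanh r=\sinh(s-r)/(\cosh s\cosh r)$, it transforms the
operator $uf\mapsto uHf-H(uf)$ into the integral operator with kernel
\[
\frac1{\sinh(s-r)}\Big(\frac{h(s)}{h(r)}-\frac{h_0(s)}{h_0(r)}\Big).
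\]
Both quotients lie between $e^{-\kappa|s-r|}$ and $e^{\kappa|s-r|}$. So
the kernel is dominated by $2\sinh(\kappa(s-r))/\sinh(s-r)$, an
integrable function of $s-r$. Young's inequality and the UMD-property give
$\|uHf\|_p\le\|H(uf)\|_p+c_\kappa\|uf\|_p\le C\|uf\|_p$.
\eproof

\noindent{\bf Proof of Theorem 1:} The constants $c$ may change from line
to line, but do not depend on $N$ or on $q,f,g$. Let
\[
\gamma:=\frac\alpha p-\frac\alpha2-\frac14,\qquad
\delta:=\frac\beta p-\frac\beta2-\frac14.
\]
For finite $p$, the condition $\gamma\in J$ reads
$(2\alpha+1)p<4(\alpha+1)<(2\alpha+5)p$, and likewise for $\delta$. Thus
\begin{equation}\label{range}
\mu<p<M\quad\Longleftrightarrow\quad
1<p<\infty\ \mbox{ and }\ \gamma,\delta\in J.
\end{equation}
The first step uses (a), which is proved independently at the end.

\medskip
\noindent(b), (ii) $\Rightarrow$ (i). Suppose first that
$\gamma+\frac12$ and $\delta+\frac12$ differ from $1/p'$. As $J$ has
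length $1$, there are $k,l\in\{0,1\}$ with $\gamma+\frac12-k\in J$ and
$\delta+\frac12-l\in J$. Define $\tau(t):=(1-t)^k(1+t)^l$,
$B:=\varphi^2P'/\sigma_N$ and, for $t\in I$,
\begin{equation}\label{kernel}
K(x,t):=\frac1{t-x}\Big(B(x)P(t)-\frac{\tau(x)}{\tau(t)}\,P(x)B(t)\Big).
\end{equation}
The bracket vanishes at $x=t$, so $K$ is a polynomial in $x$ of degree
$\le N+1\le2n+2$. By (\ref{id}),
\[
\lambda_jK(t_j,t)=\frac{P(t)}{P'(t_j)(t-t_j)},
\]
which is the $j$-th fundamental polynomial of Lagrange interpolation.
Therefore $q(t)=\sum_j\lambda_jK(t_j,t)\,q(t_j)$ for $q\in\Pi_n(X)$.
Given $g\in C_c^1(I;X^*)$, put
\[
R:=\int_IK(\cdot,t)\,g(t)\,dt=\tau P\,H(Bg/\tau)-B\,H(Pg)
\ \in\ \Pi_{2n+2}(X^*).
\]
H\"older's inequality and (a), applied in $X^*$, show that
\begin{equation}\label{dual}
\Big|\int_I\la q,g\ra\,dt\Big|
=\Big|\sum_j\lambda_j\la q(t_j),R(t_j)\ra\Big|
\le c\,[q]_p\,\|w^{1/p'}R\|_{p'}.
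\end{equation}

To estimate $R$, let $\varepsilon_\alpha:=N^{-2}$ if $\alpha<-1/2$ and
$\varepsilon_\alpha:=0$ otherwise. Define $\varepsilon_\beta$ in the same
way, and put
\[
v(t):=(1-t+\varepsilon_\alpha)^{-\alpha/2-1/4}
(1+t+\varepsilon_\beta)^{-\beta/2-1/4}.
\]
Apply (\ref{bound}) to $P$ and, by means of (\ref{id}), to $P'$. As
$-\alpha/2-3/4$ and $-\beta/2-3/4$ are negative, we get
\begin{equation}\label{PB}
|P|\le c\,v,\qquad
|B|\,vw\le c\Big(\frac{1-t}{1-t+\varepsilon_\alpha}\Big)^{\alpha+1}
\Big(\frac{1+t}{1+t+\varepsilon_\beta}\Big)^{\beta+1}\le c.
\end{equation}
Lemma 1 applies, uniformly in $N$, to the two weights
\[
u:=v\,w^{1/p},\qquad \tilde u:=(\tau v\,w^{1/p'})^{-1}.
\]
By symmetry it is enough to check the factors depending on $1-t$. If
$\alpha\ge-1/2$, their exponents are $\gamma$ and $\gamma+\frac12-k$. If
$\alpha<-1/2$, then $\gamma+\frac12<-\alpha/p'<1/p'$, so that $k=0$. The
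exponents then lie between $\alpha/p$ and $\gamma$ for $u$, and between
$-\alpha/p'$ and $\gamma+\frac12$ for $\tilde u$. In either case the
numbers listed belong to $J$ and do not depend on $N$.

Using (\ref{PB}), the second inequality of (\ref{H2}), and (\ref{PB})
again, we find
\begin{align*}
\|w^{1/p'}R\|_{p'}
&\le c\,\|\tilde u^{-1}H(Bg/\tau)\|_{p'}+c\,\|u^{-1}H(Pg)\|_{p'}\\
&\le c\,\|\tilde u^{-1}Bg/\tau\|_{p'}+c\,\|u^{-1}Pg\|_{p'}
\ \le\ c\,\|w^{-1/p}g\|_{p'}.
\end{align*}
Inserting this into (\ref{dual}) and taking the supremum over $g$ gives
(\ref{converse}).

At most two values of $p$ in the open interval $(\mu,M)$ were excluded.
Now (\ref{converse}) bounds the linear map $(q(t_j))_j\mapsto q$ between
the $X$-valued $L_p$-spaces of two measures which do not depend on $p$.
So these values follow from neighbouring ones by the Riesz--Thorin
theorem \cite[sect.~2.2]{hnvw}, after complexifying $X$ if necessary.

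\medskip
\noindent(b), (i) $\Rightarrow$ (ii). We show that (\ref{converse})
implies (\ref{H}) for the weight
\[
\omega:=w^{1/p}(w\varphi)^{-1/2}=(1-t)^\gamma(1+t)^\delta.
\]
As $N\to\infty$, we have the weak limits of measures on $[-1,1]$
\begin{equation}\label{weak}
\sum_j\lambda_j\delta_{t_j}\longrightarrow w\,dt,\qquad\quad
P^2w\,dt\longrightarrow\frac{dt}{\pi\varphi}.
\end{equation}
The first follows from Gaussian quadrature and the Weierstrass theorem.
The second follows from (\ref{darboux}) and the Riemann--Lebesgue lemma;
no mass escapes to $\pm1$, since both sides are probability measures.

Fix $f\in C_c^1(I;X)$ and $g\in C_c^1(I;X^*)$. Put $F:=f/w$,
$G:=\varphi g$ and
\[
q_N(t):=\sum_j\lambda_jF(t_j)\,\frac{P(t)}{t-t_j}\ \in\ \Pi_n(X).
\]
Since $P$ is orthogonal to the polynomial $P(t)/(t-t_j)$, we have
\begin{equation}\label{pairing}
\int_I\la q_N,G\ra Pw\,dt
=\sum_j\lambda_j\int_I\Big\la F(t_j),\frac{G(t)-G(t_j)}{t-t_j}\Big\ra
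P(t)^2w(t)\,dt.
\end{equation}
The function $\la F(x),(G(t)-G(x))/(t-x)\ra$ is continuous on
$[-1,1]^2$, and the products of the measures in (\ref{weak}) converge
weakly. Hence (\ref{pairing}) tends to
\[
\frac1\pi\int_I\Big\la f(x),\int_I\frac{G(t)-G(x)}{t-x}\,
\frac{dt}{\varphi(t)}\Big\ra dx
=-\frac1\pi\int_I\la f,Hg\ra\,dx=\frac1\pi\int_I\la Hf,g\ra\,dx.
\]
Here we used the elementary formula
$\mbox{p.v.}\int_I dt/((t-x)\varphi(t))=0$ for $x\in I$.

On the other hand, by H\"older's inequality and (\ref{converse}), the
modulus of (\ref{pairing}) is at most
$c_p\,[q_N]_p\,\|w^{1/p'}PG\|_{p'}$. From (\ref{id}) and (\ref{nodes}),
\[
\|q_N(t_j)\|=\lambda_j|P'(t_j)|\,\|F(t_j)\|
=\frac{\sqrt{\sigma_N\lambda_j}}{(w\varphi)(t_j)}\,\|f(t_j)\|
\le\frac{c\,\|f(t_j)\|}{\sqrt{(w\varphi)(t_j)}}.
\]
Thus $\limsup_N[q_N]_p\le c\,\|\omega f\|_p$, by (\ref{weak}) if
$p<\infty$ and trivially if $p=\infty$. As soon as $N^{-2}\le1-|t|$ on
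the support of $g$, (\ref{bound}) gives $|P|\le c\,(w\varphi)^{-1/2}$
there, and so $\|w^{1/p'}PG\|_{p'}\le c\,\|\omega^{-1}g\|_{p'}$. This
proves (\ref{H}), and hence (\ref{H2}), for $u=\omega$.

Now take compactly supported $C^1$-functions $f,g$ on $\mathbb R$, apply
(\ref{H}) to $f(\cdot/\varepsilon)$ and $g(\cdot/\varepsilon)$, divide by
$\varepsilon$ and let $\varepsilon\to0$. Since $\omega(0)=1$, we obtain
(\ref{H}) and (\ref{H2}) on $\mathbb R$ without weight. The Hilbert
transform of a test function with nonzero integral is not integrable at
infinity, so neither $p$ nor $p'$ equals $1$. Hence $1<p<\infty$ and $X$
is a UMD-space.

Finally, let $f$ and $g$ be nonzero vectors times a nonnegative bump
function supported in $[-\frac12,\frac12]$. Then $\|Hf(t)\|$ and
$\|Hg(t)\|$ are bounded away from zero for $\frac12<|t|<1$. So (\ref{H2})
forces $\omega\in L_p(I)$ and $\omega^{-1}\in L_{p'}(I)$, that is,
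$\gamma,\delta\in J$. By (\ref{range}), $\mu<p<M$.

\medskip
\noindent(a). Here the constants depend on $\alpha,\beta$ only. The case
$p=\infty$ is trivial. Let $p<\infty$, and assume, after complexifying,
that $X$ is complex. For $q\in\Pi_{2N}(X)$, the function
$Q(z):=z^{2N}q((z+z^{-1})/2)$ is a polynomial. Put
\[
S(z):=\|Q(z)\|^p\,|1-z|^{2\alpha+1}|1+z|^{2\beta+1},\qquad
A(r):=\int_0^{2\pi}S(re^{i\theta})\,d\theta.
\]
On $\mathbb C\setminus\{\pm1\}$, $S$ is locally the $p$-th power of the
norm of a holomorphic function, and hence subharmonic. With
$t=\cos\theta$,
\[
S(e^{i\theta})=2^{\alpha+\beta+1}\|q(t)\|^p(w\varphi)(t),\qquad
A(1)=2^{\alpha+\beta+2}\|w^{1/p}q\|_p^p.
\]
The means $A(r)$ increase on $(0,1)$. They tend to $A(1)$ as
$r\uparrow1$ by dominated convergence, because
$|1\pm re^{i\theta}|\ge\sqrt r\,|1\pm e^{i\theta}|$ and
$2\alpha+1,2\beta+1>-1$. Moreover
$S(z)=|z|^{4Np+2\alpha+2\beta+2}S(1/z)$. Therefore
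\[
A(r)\le c\,e^{4p}A(1)\qquad\mbox{for }0<r\le1+1/N.
\]
By (\ref{nodes}), the closed discs of radius $\rho:=d/(4N)<1/N$ about the
points $e^{i\theta_j}$, $1\le j\le N$, are disjoint and avoid $\pm1$. The
bound on $\lambda_j$ and the sub-mean value inequality on these discs give
\[
[q]_p^p\le\frac cN\sum_{j=1}^NS(e^{i\theta_j})
\le\frac c{N\rho^2}\int_{1-\rho}^{1+\rho}A(r)\,r\,dr
\le c\,e^{4p}\,\|w^{1/p}q\|_p^p.
\]
Taking $p$-th roots yields (\ref{forward}) with a constant independent of
$p$ and $X$.
\eproof

\noindent{\bf Remark.} At the nodes $x=t_j$, the kernel (\ref{kernel})
agrees with the Christoffel--Darboux kernel used by Askey. So $R$ differs
from the $n$-th partial sum of the Jacobi series of $g/w$ by a polynomial
multiple of $P$, which the quadrature sum in (\ref{dual}) does not see.
For $\mu<p\le m$ the partial sum operators are not uniformly bounded, and
it is this freedom that lets the duality argument go on. The choice
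$\tau=1$ occurs exactly in the range $m<p<M$.

\end{document}
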